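\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\coeff}{\operatorname{coeff}}

\begin{document}

\title{A short proof of the basis theorem for a quotient of symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} Take the symmetric polynomials in $k$ variables over any
commutative ring, and impose $k$ relations that equate the complete homogeneous
symmetric polynomials $h_{n-k+1},\ldots,h_n$ with symmetric polynomials of
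smaller degrees. Grinberg showed that the Schur polynomials in a
$k\times(n-k)$-rectangle form a basis of the quotient.

We give a one-page proof that uses only the bialternant definition of Schur
polynomials, Cramer's rule and division with remainder.

The same method gives a short proof of the $S_3$-symmetry of the structure
constants. We also deduce the version of the basis theorem for infinitely many
variables.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Grinbe19}, Grinberg studied a family of rings that contains the
classical and the quantum cohomology of the Grassmannian, and proved that each
of them has a basis of Schur polynomials. This note gives a simpler proof. We
trade the defining relations for relations of the shape
\[
x_i^n=(\text{terms of smaller degree}),
\]
for which a basis is visible at once. Multiplication by the Vandermonde
determinant leads from the old relations to the new ones, and this yields linear
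independence. Antisymmetrization leads back, and this yields spanning.

The whole proof is in Sections \ref{sect.rel} and \ref{sect.proof}. Sections
\ref{sect.sym} and \ref{sect.Lam} are supplements that reprove two further
theorems of \cite{Grinbe19}. All the theorems below are Grinberg's; our
contribution lies in the proofs, which use no result of \cite{Grinbe19}.

\section{The basis theorem}

\subsection{Definitions and notations}

We work over a commutative ring $\kk$, write $\NN=\{0,1,2,\ldots\}$, and fix
integers $n\geq k\geq1$. (For $k=0$, the theorems below are trivial.) The
symmetric group $S_k$ acts on $\PP=\kk[x_1,\ldots,x_k]$ by permuting the
variables, and $\Sy$ is its ring of invariants. ``Degree'' means total degree,
and $\deg0=-\infty$. For $\alpha\in\NN^k$, we put
$x^\alpha=x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ and
$|\alpha|=\alpha_1+\cdots+\alpha_k$. A bar denotes a residue class.

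The complete homogeneous symmetric polynomials $h_m\in\Sy$ are given by
\begin{equation}\label{eq.h}
\sum_{m\in\NN}h_mu^m=\prod_{l=1}^k\frac{1}{1-x_lu},
\qquad\text{and}\qquad h_m=0\text{ for }m<0.
\end{equation}

Put $\rho=(k-1,k-2,\ldots,0)$. The \emph{antisymmetrizer} is the $\Sy$-linear map
\[
A:\PP\to\PP,\qquad p\mapsto\sum_{\sigma\in S_k}(-1)^\sigma\sigma(p).
\]
Thus $A(x^\alpha)=\det\bigl(x_i^{\alpha_j}\bigr)_{i,j}$. The Vandermonde
determinant $\Delta=A(x^\rho)=\prod_{i<j}(x_i-x_j)$ is a non-zero-divisor, since
each factor is monic in some variable.

A \emph{partition} is a weakly decreasing $k$-tuple $\lambda\in\NN^k$. Its
\emph{Schur polynomial} $s_\lambda\in\Sy$ is defined, as in
\cite[I.3, (3.1)]{Macdon95}, by
\[
\Delta s_\lambda=A(x^{\lambda+\rho}).
\]
(The division by $\Delta$ is possible over $\mathbb{Z}$, hence over $\kk$.)
Sorting the columns of a determinant shows that
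\begin{equation}\label{eq.sort}
A(x^\alpha)=
\begin{cases}
0, & \text{if $\alpha$ has two equal entries};\\
\pm\Delta s_\lambda, & \text{if $\alpha$ is a rearrangement of $\lambda+\rho$ for a partition $\lambda$.}
\end{cases}
\end{equation}
In particular, $A(\PP)\subseteq\Delta\Sy$.

We write $P_{k,n}$ for the set of partitions $\lambda$ with $\lambda_1\leq n-k$.
Equivalently, these are the partitions for which all entries of $\lambda+\rho$
are $<n$.

\subsection{The basis theorem for $\Sy/I$}

Fix $a_1,\ldots,a_k\in\Sy$ with $\deg a_j<n-k+j$ for all $j$, and consider the ideal
\[
I=\langle h_{n-k+1}-a_1,\ h_{n-k+2}-a_2,\ \ldots,\ h_n-a_k\rangle
\]
of $\Sy$. Our goal is \cite[Theorem 2.7]{Grinbe19}, in its full generality:

\begin{theorem}\label{thm.main}
The classes $\overline{s_\lambda}$ with $\lambda\in P_{k,n}$ form a $\kk$-basis
of $\Sy/I$.
\end{theorem}

We know of two earlier proofs. Both obtain spanning from the Schur basis of
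$\Sy$, the Jacobi--Trudi identity and an inductive reduction of the $h_m$ with
$m>n$. Both obtain linear independence by counting, using the fact that a
surjective endomorphism of a finitely generated module is injective. They count
in different ways:

\begin{itemize}
\item Grinberg \cite[\S\S3--5]{Grinbe19} finds the rank of $\PP/I\PP$ from a
Gr\"obner basis, and compares it with Artin's basis of $\PP$ over $\Sy$.

\item Weinfeld \cite[\S\S5--6]{Weinfe19} uses the product formula for
$q$-binomial coefficients to show that certain products $s_\lambda h_\mu$ form a
basis of $\Sy$. He then brings in the $a_j$ by a triangular change of basis.
\end{itemize}

The proof below needs neither the Schur basis of $\Sy$ nor the Jacobi--Trudi
identity, and it does not count anything.

\begin{remark}
The passage to antisymmetric polynomials is an old idea. The cohomology of the
Grassmannian can be identified with the antisymmetric part of the cohomology of
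a product of projective spaces. This goes back to Ellingsrud and Str\o mme
\cite{EllStr89} and Martin \cite{Martin00}; for quantum cohomology, see
\cite{BeCiKi05} and the account in \cite[\S3]{Cotti16}. Laksov and Thorup
\cite{LakTho07, LakTho09} and Gatto and Santiago \cite{GatSan09} developed an
algebraic version, using exterior powers of $\kk[x]/\langle p\rangle$ for a monic
polynomial $p$. In these works, the $i$-th relation involves only the variable
$x_i$. What we add is that the ideal $I$ can be treated in the same way once the
lower terms of the $i$-th relation are allowed to involve all the variables.
\end{remark}

\section{A change of relations}\label{sect.rel}

\begin{lemma}\label{lem.rel}
There are polynomials $F_1,\ldots,F_k\in\PP$ with $\deg(F_i-x_i^n)<n$ such that
the ideal $L=\langle F_1,\ldots,F_k\rangle$ of $\PP$ satisfies
\[
\Delta I\subseteq L\subseteq I\PP.
\]
\end{lemma}

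\begin{proof}[Proof of Lemma \ref{lem.rel}.]
Define a $k\times k$-matrix $M$ over $\PP$ by
\[
\prod_{l\neq i}(1-x_lu)=\sum_{j=1}^kM_{i,j}u^{k-j}.
\]
Multiplying this by \eqref{eq.h} turns the left side into $1/(1-x_iu)$. Hence
\begin{equation}\label{eq.M}
x_i^m=\sum_{j=1}^kM_{i,j}h_{m-k+j}\qquad\text{for all }m\in\NN.
\end{equation}
The cases $m=k-1,\ldots,0$ say that
$(x_i^{k-l})_{i,l}=M\cdot(h_{j-l})_{j,l}$. The last matrix is unitriangular, so
$\det M=\Delta$. Now use the case $m=n$, and set
\begin{equation}\label{eq.F}
F_i=\sum_{j=1}^kM_{i,j}(h_{n-k+j}-a_j)=x_i^n-\sum_{j=1}^kM_{i,j}a_j.
\end{equation}
The second expression gives $\deg(F_i-x_i^n)<n$, since $M_{i,j}$ is homogeneous
of degree $k-j$. The first gives $L\subseteq I\PP$. Multiplying the first by the
adjugate of $M$ (Cramer's rule) gives $\Delta\cdot(h_{n-k+j}-a_j)\in L$ for each
$j$, whence $\Delta I\subseteq L$. This proves Lemma \ref{lem.rel}.
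\end{proof}

The matrix $M$ and the identity \eqref{eq.M} are borrowed from
\cite[I.3, (3.6)]{Macdon95}. A relative of \eqref{eq.M}, with different variables
omitted, underlies the Gr\"obner basis in \cite[\S\S3--4]{Grinbe19}.

\section{Proof of Theorem \ref{thm.main}}\label{sect.proof}

From now on, $F_i$ and $L$ are those constructed in \eqref{eq.F}. Let $V$ be the
$\kk$-span of the monomials whose exponents are all $<n$. The next lemma is the
standard division with remainder.

\begin{lemma}\label{lem.div}
We have $\PP=V\oplus L$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.div}.]
For $\alpha\in\NN^k$, write $\alpha_i=nq_i+r_i$ with $0\leq r_i<n$, and put
\[
p_\alpha=\prod_{i=1}^kx_i^{r_i}F_i^{q_i}=x^\alpha+(\text{terms of degree}<|\alpha|).
\]
By unitriangularity, the $p_\alpha$ with $|\alpha|\leq d$ form a basis of the
polynomials of degree $\leq d$, for each $d$. So the $p_\alpha$ form a basis of
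$\PP$. Those with $q_1=\cdots=q_k=0$ span $V$. The others are exactly the
products $F_ip_\beta$ with $1\leq i\leq k$ and $\beta\in\NN^k$, so they span
$\sum_iF_i\PP=L$. This proves Lemma \ref{lem.div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}.]
\emph{Linear independence.} Suppose that
$f=\sum_{\lambda\in P_{k,n}}c_\lambda s_\lambda$ lies in $I$, where
$c_\lambda\in\kk$. The polynomial
\[
\Delta f=\sum_{\lambda\in P_{k,n}}c_\lambda A(x^{\lambda+\rho})
\]
lies in $V$, and also in $\Delta I\subseteq L$. So it is $0$, by Lemma
\ref{lem.div}. Its coefficient of $x^{\lambda+\rho}$ is $c_\lambda$, so all
$c_\lambda$ vanish.

\emph{Spanning.} Let $f\in\Sy$. By Lemma \ref{lem.div}, we can write
$x^\rho f=v+w$ with $v\in V$ and $w\in L\subseteq I\PP$. Applying $A$, we get
\[
\Delta f=A(v)+A(w).
\]
By \eqref{eq.sort}, we have $A(v)=\Delta z$, where $z$ is a $\kk$-linear
combination of the $s_\lambda$ with $\lambda\in P_{k,n}$. Since $A$ is
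$\Sy$-linear, we have $A(w)\in I\cdot A(\PP)\subseteq\Delta I$. Cancelling
$\Delta$ leaves $f\in z+I$. This proves Theorem \ref{thm.main}.
\end{proof}

\begin{remark}\label{rmk.deg}
The proof of Lemma \ref{lem.div} shows that $\deg v\leq\deg(x^\rho f)$. Thus,
the expansion of $\overline f$ involves only classes $\overline{s_\lambda}$ with
$|\lambda|\leq\deg f$.
\end{remark}

\begin{example}
Take $n=4$ and $k=2$, and let $a_1,a_2\in\kk$. Then $F_1=x_1^4+a_1x_2-a_2$ and
$F_2=x_2^4+a_1x_1-a_2$. We have $\Delta s_{(3,1)}=A(x_1^4x_2)$ and
$x_1^4x_2\equiv a_2x_2-a_1x_2^2\pmod L$. Antisymmetrizing and cancelling $\Delta$
gives $\overline{s_{(3,1)}}=a_1\overline{s_{(1,0)}}-a_2$. For general $n$ and
$k$, one such reduction by $F_1$ is the ``rim hook algorithm'' of
\cite[\S11.3]{Grinbe19}.
\end{example}

\section{Symmetry of the structure constants}\label{sect.sym}

\begin{convention}
In this section only, \textbf{the elements $a_1,\ldots,a_k$ are scalars in $\kk$.}
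\end{convention}

For $\nu\in P_{k,n}$, let $\coeff_\nu:\Sy/I\to\kk$ extract the coefficient of
$\overline{s_\nu}$, and put $\nu^\vee=(n-k-\nu_k,\ldots,n-k-\nu_1)\in P_{k,n}$.
Put $\omega=(0,\ldots,0)^\vee$. The following is \cite[Theorem 6.3]{Grinbe19},
which is proved there twice, in \S6 and in \S\S7--8.

\begin{theorem}\label{thm.dual}
For all $\nu\in P_{k,n}$ and $f\in\Sy$, we have
$\coeff_\omega(\overline{s_\nu f})=\coeff_{\nu^\vee}(\overline f)$.
\end{theorem}

Put $\theta=(n-1,\ldots,n-1)\in\NN^k$. For $p\in\PP=V\oplus L$, let $\tau(p)$ be
the coefficient of $x^\theta$ in the $V$-component of $p$. (Functionals of this
kind are known as global residues; see \cite{CaDiSt96}.) Each $\sigma\in S_k$
sends $F_i$ to $F_{\sigma(i)}$, so it preserves $L$ as well as $V$ and
$x^\theta$. Hence $\tau(p\,\sigma(q))=\tau(\sigma^{-1}(p)\,q)$, and therefore
\begin{equation}\label{eq.adj}
\tau(p\,A(q))=\tau(A(p)\,q)\qquad\text{for all }p,q\in\PP.
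\end{equation}

\begin{lemma}\label{lem.tau}
Let $\alpha,\beta\in\{0,\ldots,n-1\}^k$ each have distinct entries. Then
$\tau(x^{\alpha+\beta})$ is $1$ if $\alpha+\beta=\theta$, and is $0$ otherwise.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.tau}.]
This is clear if $x^{\alpha+\beta}\in V$. So assume that
$x^{\alpha+\beta}\notin V$, and suppose that $\tau(x^{\alpha+\beta})\neq0$.

The $V$-component of a monomial is found by repeatedly replacing a factor $x_i^n$
by $\sum_ja_jM_{i,j}$ and expanding. This terminates because degrees drop. Each
$M_{i,j}$ is a combination of squarefree monomials not involving $x_i$. Thus
$x^\theta$ is reached from $x^{\alpha+\beta}$ by a nonempty sequence of steps,
where an \emph{$i$-step} divides by $x_i^n$ and multiplies by a squarefree
monomial not involving $x_i$.

Let $T$ be the set of all $i$ for which an $i$-step occurs, and let
$t=|T|\geq1$. There are at least $t$ steps. Each lowers the total degree in the
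variables $(x_i)_{i\in T}$ by at least $n-t+1>0$. Hence
\[
\sum_{i\in T}(\alpha_i+\beta_i)\geq t(n-1)+t(n-t+1)=t(2n-t).
\]
But $\alpha$ and $\beta$ each have distinct entries $<n$, so this sum is at most
$2\sum_{r=1}^t(n-r)=t(2n-t-1)$. This contradiction proves Lemma \ref{lem.tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dual}.]
Let $\varepsilon$ be the sign of the order-reversing permutation in $S_k$. We
claim that
\begin{equation}\label{eq.coeff}
\coeff_{\nu^\vee}(\overline f)=\varepsilon\,\tau(x^{\nu+\rho}\Delta f)
\qquad\text{for all $\nu\in P_{k,n}$ and $f\in\Sy$.}
\end{equation}
Both sides are $\kk$-linear in $f$ and vanish for $f\in I$, since
$\Delta I\subseteq L$. By Theorem \ref{thm.main}, we may thus take $f=s_\lambda$
with $\lambda\in P_{k,n}$. By Lemma \ref{lem.tau}, the value
$\tau(x^{\nu+\rho}A(x^{\lambda+\rho}))$ is the coefficient of
$x^{\theta-\nu-\rho}$ in $A(x^{\lambda+\rho})$. The tuple $\theta-\nu-\rho$ is
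$\nu^\vee+\rho$ written backwards. So this coefficient is $\varepsilon$ if
$\lambda=\nu^\vee$, and is $0$ otherwise. This proves \eqref{eq.coeff}.

Applying \eqref{eq.coeff} with the zero partition, then \eqref{eq.adj}, and then
\eqref{eq.coeff} again, we obtain
\[
\coeff_\omega(\overline{s_\nu f})
=\varepsilon\,\tau\bigl(x^\rho f\,A(x^{\nu+\rho})\bigr)
=\varepsilon\,\tau\bigl(\Delta f\,x^{\nu+\rho}\bigr)
=\coeff_{\nu^\vee}(\overline f).
\]
This proves Theorem \ref{thm.dual}.
\end{proof}

Taking $f$ to be a product of two Schur polynomials gives the $S_3$-symmetry:

\begin{corollary}
For $\lambda,\mu,\nu\in P_{k,n}$, the structure constant
$\coeff_{\nu^\vee}(\overline{s_\lambda s_\mu})$ equals
$\coeff_\omega(\overline{s_\lambda s_\mu s_\nu})$. In particular, it is symmetric
in $\lambda$, $\mu$ and $\nu$.
\end{corollary}

\section{The basis theorem for symmetric functions}\label{sect.Lam}

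Let $\Lambda$ be the ring of symmetric functions over $\kk$, with its elementary,
complete homogeneous and Schur functions $\mathbf e_i$, $\mathbf h_i$ and
$\mathbf s_\lambda$. We recall the following from \cite[I.2--I.3]{Macdon95}. The
rings $\Lambda=\kk[\mathbf e_1,\mathbf e_2,\ldots]$ and
$\Sy=\kk[e_1,\ldots,e_k]$ are polynomial rings in the elementary symmetric
functions and polynomials, respectively. Evaluation at $x_1,\ldots,x_k$ is a
graded homomorphism $\pi:\Lambda\to\Sy$ that sends $\mathbf e_i$, $\mathbf h_i$
and $\mathbf s_\lambda$ to $e_i$, $h_i$ and $s_\lambda$, where $e_i=0$ for $i>k$.

Choose $\mathbf a_j\in\Lambda$ of degree $<n-k+j$ for $1\leq j\leq k$, and
$\mathbf b_i\in\Lambda$ of degree $<k+i$ for $i\geq1$. Let $K$ be the ideal
generated by all the $\mathbf h_{n-k+j}-\mathbf a_j$ and all the
$\mathbf e_{k+i}-\mathbf b_i$. The following is \cite[Theorem 12.3]{Grinbe19}.

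\begin{theorem}\label{thm.Lam}
The classes $\overline{\mathbf s_\lambda}$ with $\lambda\in P_{k,n}$ form a
$\kk$-basis of $\Lambda/K$.
\end{theorem}

We follow Grinberg's idea of eliminating the $\mathbf e_{k+i}$. Remark
\ref{rmk.deg} makes his separate spanning argument unnecessary.

\begin{proof}[Proof of Theorem \ref{thm.Lam}.]
Define a $\kk$-algebra homomorphism $\psi:\Lambda\to\Sy$ by
$\psi(\mathbf e_i)=e_i$ for $i\leq k$, and by
$\psi(\mathbf e_{k+i})=\psi(\mathbf b_i)$ for $i\geq1$. This is a valid
recursion, as $\mathbf b_i$ is a polynomial in
$\mathbf e_1,\ldots,\mathbf e_{k+i-1}$. Modulo the elements
$\mathbf e_{k+i}-\mathbf b_i$, everything in $\Lambda$ reduces to the subring
$\kk[\mathbf e_1,\ldots,\mathbf e_k]$, which $\psi$ maps isomorphically onto
$\Sy$. Hence $\psi$ is surjective, and these elements generate its kernel.

Induction on $i$ shows that $\deg(\psi(\mathbf e_i)-\pi(\mathbf e_i))<i$. Taking
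products and sums, we see that $\deg(\psi(\mathbf f)-\pi(\mathbf f))<d$ whenever
$\deg\mathbf f\leq d$. Therefore
$\psi(\mathbf h_{n-k+j}-\mathbf a_j)=h_{n-k+j}-a_j$ for some $a_j\in\Sy$ of
degree $<n-k+j$. Defining $I$ by these $a_j$, we see that $\psi$ induces an
isomorphism $\Lambda/K\to\Sy/I$.

Likewise, $\psi(\mathbf s_\lambda)-s_\lambda$ has degree $<|\lambda|$. By Remark
\ref{rmk.deg}, the classes $\overline{\psi(\mathbf s_\lambda)}$ with
$\lambda\in P_{k,n}$ therefore expand unitriangularly in the basis of Theorem
\ref{thm.main}. So they form a basis too. This proves Theorem \ref{thm.Lam}.
\end{proof}

\end{document}
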